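\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ogp}{\overline{H}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\begin{document}
\title[The relational complexity of linear groups on $1$-spaces]{The relational complexity of linear groups\\ acting on $1$-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

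\begin{abstract}
Relational complexity records how long the subtuples must be that detect whether two tuples lie in the same orbit of a permutation group. Freedman, Kelsey and Roney-Dougal computed it for every group between $\PSL_n(\F)$ and $\PGL_n(\F)$ acting on the $1$-spaces of $\F^n$, where $n \ge 3$ and $\F$ is any field. We give a short proof of their theorem that uses only elementary linear algebra. The upper bounds for $\PGL_n(\F)$ come from a single shortest path in a graph, for all fields at once, and those for its subgroups follow by counting components in a graph of the same kind.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Relational complexity comes from Lachlan's model-theoretic work on homogeneous structures. We use the formulation for permutation groups, which is due to Cherlin \cite{Cherlin}.

Let a group $H$ act on a set $\Omega$. Two tuples $X, Y \in \Omega^k$ are \emph{equivalent} under $H$ if $Y \in X^H$. For $r \le k$, they are \emph{$r$-equivalent} if their restrictions to each set of $r$ positions are equivalent. The \emph{relational complexity} $\RC(H,\Omega)$ is the least $r \ge 1$ such that, for every $k \ge r$, any two $r$-equivalent $k$-tuples are equivalent.

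Exact values are scarce. Gill, Liebeck and Spiga \cite{binary} completed the classification of the finite primitive groups of relational complexity two, and del Valle, Gill and Spiga \cite{dVGS} have recently treated affine groups at the opposite extreme. General upper bounds are usually obtained from the \emph{height}, the largest size of a set of points whose pointwise stabiliser grows when any one point is removed. The relational complexity exceeds the height by at most one \cite[Lemma 2.1]{GLS}.

Throughout the paper, $n \ge 3$, the field $\F$ is arbitrary, and $\Omega$ is the set of $1$-dimensional subspaces of $V = \F^n$, which we call \emph{points}. We put $G := \GL_n(\F)$ and write $Z$ for its group of scalars. A subgroup of $G$ and its image in $\PGL_n(\F)$ have the same orbits on tuples, so we may work in $G$. Our purpose is to reprove the following result, the first and principal theorem of \cite{FKR}.

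\begin{thm}[Freedman, Kelsey and Roney-Dougal]\label{thm:A}
Let $\F$ be a field and let $n \ge 3$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item\label{A:PGL} $\RC(\PGL_n(\F),\Omega)$ is equal to $n$ if $|\F| \le 3$, and to $n+2$ if $|\F| \ge 4$.
\item\label{A:sub} If $\PSL_n(\F) \le \ogp < \PGL_n(\F)$, then $\RC(\ogp,\Omega)$ is equal to $2n-1 = 5$ if $n = 3$, and to $2n-2$ if $n \ge 4$.
\end{enumerate}
\end{thm}

The proof in \cite{FKR} treats the upper bounds in the two parts independently, by an induction on the dimension and by a case analysis of supports. It needs further arguments when $|\F| = 3$ and a computer calculation when $|\F| = 4$, and it relies on results of Cherlin \cite{Cherlin}, Hudson \cite{Hudson} and Lod\`a \cite{Loda}. The proof below needs none of these. One argument gives both upper bounds in Part~\ref{A:PGL}. The upper bound in Part~\ref{A:sub} is then deduced from Part~\ref{A:PGL}, and holds for every subgroup of $\PGL_n(\F)$. We do not consider the bounds in \cite{FKR} for semilinear groups or for larger subspaces.

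Several of the ideas have earlier sources. A chain of overlapping supports, whose interior basis points can be discarded, appears in \cite[Lemmas 2.8 and 2.9]{FKR}. Here we obtain such a chain as a shortest path, and factor out all coordinates off the path. Rescaling along a graph of supports is a standard technique for matroid representations. It goes back to Brylawski and Lucas \cite{BL}, whose uniqueness theorem for binary and ternary representations is essentially the case $|\F| \le 3$ of Theorem~\ref{thm:GLupper}. See \cite[\S2]{PvZ} for the closely related use of chordless cycles. The bound $n+2$ also reflects the known fact that a representation of a matroid is determined by its cross ratios (see \cite[\S7]{BakerLorscheid}). Lemma~\ref{lem:redundant} is Lod\`a's upper bound on the height \cite[Proposition 5.2.1]{Loda}, and is akin to Murty's bound on the size of a minimally connected matroid \cite{Murty}. The way we apply it is a variation on \cite[Lemma 2.1]{GLS}. Finally, our examples for the lower bounds are taken or adapted from \cite[\S3]{FKR}, with geometric arguments in place of matrix calculations. None of these results is assumed in the proofs.

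We prove the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds, and ends with the proof of Theorem~\ref{thm:A}.

\section{Action on 1-spaces: upper bounds}\label{sec:upper}

\subsection{Preliminaries}

The entries of tuples $X$ and $Y$ are denoted by $x_i$ and $y_i$, and $X \setminus x_i$ is $X$ with its $i$th entry deleted. For $H \le G$ and $k \ge 2$, call a pair of tuples $X, Y \in \Omega^k$ \emph{critical} for $H$, of \emph{length} $k$, if they are $(k-1)$-equivalent but not equivalent under $H$. If two tuples are $r$-equivalent but not equivalent, then restricting them to a minimal set of positions on which they are inequivalent gives a critical pair of length greater than $r$. Conversely, a critical pair of length greater than $r$ is $r$-equivalent but not equivalent. Therefore
\begin{center}
$\RC(H,\Omega) \le r$ if and only if every critical pair for $H$ has length at most $r$.
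\end{center}
A pair remains critical if we reorder the positions of both tuples in the same way, or replace $Y$ by its image under an element of $H$.

Let $e_1, \ldots, e_r$ be a basis of a subspace $U$ of $V$. The \emph{support} of $u = \sum_s u_s e_s$, and of the point $\spn{u}$, is $\supp(u) := \{s \mid u_s \ne 0\}$. The \emph{support graph} of a list of points of $U$ has vertex set $\{1, \ldots, r\}$, with two vertices adjacent if they both lie in the support of some point in the list. If $g \in G$ multiplies each $e_s$ by a scalar $t(s)$, then $g$ fixes a point of $U$ exactly when $t$ is constant on its support. Hence
\begin{equation}\label{eq:diag}
\text{$g$ fixes every point in the list} \iff \text{$t$ is constant on each component of the graph.}
\end{equation}

\subsection{Upper bounds for $\GL_n(\F)$ on 1-spaces}

The next result is the heart of the proof.

\begin{theorem}\label{thm:GLupper}
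If $G$ has a critical pair of length $k > n$, then $k \le n+2$ and $|\F| \ge 4$. Thus $\RC(G,\Omega) \le n+2$, and $\RC(G,\Omega) \le n$ if $|\F| \le 3$.
\end{theorem}

\begin{proof}
Let $X, Y$ be such a pair. They are $n$-equivalent, and more than $n$ points are always linearly dependent, so
\begin{equation}\label{eq:indep}
\text{a subtuple of $X$ is independent if and only if the corresponding subtuple of $Y$ is.}
\end{equation}
Reorder the positions so that $x_i = \spn{e_i}$ for $i \le r$, where $e_1, \ldots, e_r$ is a basis of the span $U$ of $X$. Then $r \le n < k$. We may also assume that $y_i = x_i$ for all $i < k$. Write $x_k = \spn{u}$ and $y_k = \spn{v}$. By \eqref{eq:indep}, the vector $v$ lies in $U$. Moreover, $u$ and $v$ have the same support $S$, because $s \in \supp(u)$ exactly when $u$ and the $e_i$ with $i \ne s$ are independent, and similarly for $v$. For $s \in S$, let $\rho(s) := v_s/u_s$.

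Let $\Gamma$ be the support graph of $x_1, \ldots, x_{k-1}$. Suppose that $\rho$ extends to a function $t \colon \{1, \ldots, r\} \to \F^*$ that is constant on each component of $\Gamma$. An element of $G$ that multiplies each $e_s$ by $t(s)$ then sends $u$ to $v$, and so maps $X$ to $Y$ by \eqref{eq:diag}, a contradiction. Hence some path in $\Gamma$ joins two elements of $S$ at which $\rho$ takes different values. Choose a shortest such path, and relabel the basis so that its vertices are $1, 2, \ldots, \ell$, in this order.

No interior vertex of the path lies in $S$, as the value of $\rho$ there would differ from its value at one of the two ends. Thus $S \cap \{1, \ldots, \ell\} = \{1, \ell\}$. For each $s < \ell$, choose an entry $\spn{w_s}$ of $X \setminus x_k$ whose support contains $s$ and $s+1$. A shortest path has no chords, so $\supp(w_s) \cap \{1, \ldots, \ell\} = \{s, s+1\}$. Let $W := \spn{e_{\ell+1}, \ldots, e_r}$. By rescaling $w_1, e_2, w_2, e_3, \ldots, w_{\ell-1}, e_\ell$ in turn, and then $u$ and $v$, we can arrange that
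\[
w_s \equiv e_s - e_{s+1} \quad (1 \le s < \ell), \qquad u \equiv e_\ell - \alpha e_1, \qquad v \equiv e_\ell - \beta e_1 \pmod{W}.
\]
Here $\alpha$ and $\beta$ are nonzero. They are also distinct, since $\beta/\alpha = \rho(1)/\rho(\ell)$ and rescaling does not change this ratio.

Now let $g \in G$ fix each of the $r+1$ points
\[
\spn{e_1}, \quad \spn{w_1}, \ldots, \spn{w_{\ell-1}}, \quad \spn{e_\ell}, \ldots, \spn{e_r},
\]
which are common entries of $X$ and $Y$. Then $g$ preserves $U$ and $W$. In $U/W$, the images of $w_1, \ldots, w_{\ell-1}, e_\ell$ form a basis of eigenvectors for $g$, and their sum is the image of $e_1$, which is again an eigenvector. So $g$ acts as a scalar on $U/W$, and as $\alpha \ne \beta$ it cannot map $\spn{u}$ to $\spn{v}$. Thus $X$ and $Y$ are already inequivalent on a set of $r+2$ positions. Since the pair is critical, $k \le r+2 \le n+2$.

Finally, the images of $w_1, \ldots, w_{\ell-1}$ form a basis for the hyperplane of $U/W$ on which the coordinates sum to zero. Hence $w_1, \ldots, w_{\ell-1}, e_{\ell+1}, \ldots, e_r, u$ are dependent if and only if $\alpha = 1$, and the same holds with $v$ and $\beta$ in place of $u$ and $\alpha$. By \eqref{eq:indep}, $\alpha = 1$ if and only if $\beta = 1$. As $\alpha \ne \beta$, neither is equal to $1$, and so $0, 1, \alpha, \beta$ are four distinct elements of $\F$.
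\end{proof}

\subsection{Upper bounds for subgroups of $\GL_n(\F)$ on 1-spaces}

Call an entry $x_i$ of a tuple $X$ \emph{redundant} if it is fixed by every element of $G$ that fixes $X \setminus x_i$.

\begin{lemma}\label{lem:redundant}
If $k \ge 2n-1$, then every $X \in \Omega^k$ has a redundant entry.
\end{lemma}

\begin{proof}
Suppose that $X$ has none, and reorder it so that $x_i = \spn{e_i}$ for $i \le r$, where $e_1, \ldots, e_r$ is a basis of its span. The support graph of $x_1, \ldots, x_r$ has $r$ components. Append $x_{r+1}, \ldots, x_k$ to the list one at a time. Each step lowers the number of components, since otherwise the new entry is redundant by \eqref{eq:diag}. Thus $k - r \le r-1$. This forces $r = n$ and $k = 2n-1$, and each step lowers the number of components by exactly one.

The first step lowers it by $|\supp(x_{n+1})| - 1$, and any of the last $n-1$ entries could have been taken first. So their supports are $2$-subsets of $\{1, \ldots, n\}$, and these are distinct because every step lowers the count. As $2(n-1) > n$, two of them meet, say $\supp(x_i) = \{a,b\}$ and $\supp(x_j) = \{b,c\}$ with $a \ne c$. But then $x_b = (x_a + x_i) \cap (x_c + x_j)$ is redundant, a contradiction.
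\end{proof}

\begin{theorem}\label{thm:subupper}
Every subgroup $H$ of $G$ satisfies $\RC(H,\Omega) \le \max\{n+2, 2n-2\}$.
\end{theorem}

\begin{proof}
Suppose that $X, Y$ is a critical pair for $H$ of length greater than this maximum. The tuples are $(n+2)$-equivalent under $G$, so $Y = X^g$ for some $g \in G$ by Theorem~\ref{thm:GLupper}. By Lemma~\ref{lem:redundant}, some entry $x_i$ of $X$ is redundant. Choose $h \in H$ mapping $X \setminus x_i$ to $Y \setminus y_i$. Then $hg^{-1}$ fixes $X \setminus x_i$, and hence fixes $X$. Therefore $X^h = X^g = Y$, a contradiction.
\end{proof}

\section{Action on 1-spaces: lower bounds}\label{sec:lower}

We now exhibit critical pairs of lengths $n$, $n+2$ and $2n-2$. In this section $e_1, \ldots, e_n$ is a basis of $V$, and $W_i$ is the hyperplane spanned by the $e_j$ with $j \ne i$.

\begin{lemma}\label{lem:n}
For every field $\F$, we have $\RC(G,\Omega) \ge n$.
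\end{lemma}

\begin{proof}
Let $X := (\spn{e_1}, \ldots, \spn{e_n})$, and obtain $Y$ by replacing the last entry with $\spn{e_1 + \cdots + e_{n-1}}$. Any $n-1$ entries of either tuple are independent, but only $X$ spans $V$. So the pair is critical.
\end{proof}

The next example serves both for $G$ and for its subgroups in dimension three. When $n = 3$, it is the pair from \cite[Lemma 3.3]{FKR}, rewritten so that the two tuples differ by a transposition.

\begin{proposition}\label{prop:n+2}
Let $|\F| \ge 4$ and $\SL_n(\F) \le H \le G$. If $H = G$ or $n$ is odd, then $\RC(H,\Omega) \ge n+2$.
\end{proposition}

\begin{proof}
Choose $\lambda \in \F^*$ with $\lambda^2 \ne 1$, and let $d := \diag(\lambda, \lambda^{-1}, 1, \ldots, 1) \in \SL_n(\F)$. Put $p := \spn{e_1 + \cdots + e_n}$ and $q := p^d$, and define
\[
X := (\spn{e_1}, \ldots, \spn{e_n}, p, q), \qquad Y := (\spn{e_1}, \ldots, \spn{e_n}, q, p).
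\]
An element mapping $X$ to $Y$ would be diagonal and would send $p$ to $q$, so it would be a scalar multiple of $d$. However, $q^d = p^{d^2} \ne p$, because $d^2$ is not scalar when $n \ge 3$. So $Y \notin X^H$.

If one of the last two positions is deleted, then $d$ or $d^{-1}$ maps what remains of $X$ to what remains of $Y$. Suppose instead that position $i \le n$ is deleted. Choose $u \in p$ and $v \in q$ with $i$th coordinates $1$ and $-1$, so that $u + v \in W_i$. Let $g \in G$ act as the identity on $W_i$ and send $u$ to $v$. Then $g$ sends $v = (u+v) - u$ to $u$, and so maps $X \setminus x_i$ to $Y \setminus y_i$. It acts as $-1$ on $V/W_i$, so $\det g = -1$. If $H = G$ then $g \in H$, and if $n$ is odd then $-g \in \SL_n(\F) \le H$. Hence the pair is critical.
\end{proof}

Our last example is that of \cite[Proposition 3.7]{FKR}.

\begin{proposition}\label{prop:2n-2}
If $Z\,\SL_n(\F) \le H < G$, then $\RC(H,\Omega) \ge 2n-2$.
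\end{proposition}

\begin{proof}
Choose $g \in G \setminus H$, and let
\[
X := (\spn{e_2}, \ldots, \spn{e_n}, \spn{e_1 + e_2}, \ldots, \spn{e_1 + e_n}), \qquad Y := X^g.
\]
An element fixing $X$ also fixes $\spn{e_1} = \spn{e_2, e_1+e_2} \cap \spn{e_3, e_1+e_3}$, so it is diagonal, and hence scalar by \eqref{eq:diag}. Thus the elements mapping $X$ to $Y$ form the coset $Zg$, which is disjoint from $H$.

Now delete one of $\spn{e_i}$ and $\spn{e_1+e_i}$ from $X$, and call the other $p$. Every remaining entry lies in $W_i$, except for $p$, which does not. Let $f \in G$ act as the identity on $W_i$ and as the scalar $(\det g)^{-1}$ on $p$. Then $f$ fixes the remaining entries, so $fg \in \SL_n(\F) \le H$ maps them to the corresponding entries of $Y$. Hence the pair is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In Part~\ref{A:PGL}, the upper bounds are Theorem~\ref{thm:GLupper}, and the lower bounds are Lemma~\ref{lem:n} and Proposition~\ref{prop:n+2}.

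For Part~\ref{A:sub}, let $H$ be the full preimage of $\ogp$ in $G$. The claimed value is $\max\{n+2, 2n-2\}$, which is an upper bound by Theorem~\ref{thm:subupper}. If $n \ge 4$, then Proposition~\ref{prop:2n-2} shows that it is attained. If $n = 3$, then $\PSL_3(\F) \ne \PGL_3(\F)$ means that some element of $\F^*$ is not a cube. Hence $|\F| \ge 4$, and Proposition~\ref{prop:n+2} gives $\RC(H,\Omega) \ge 5$.
\end{proof}

\end{document}
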